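\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\e}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\x}{\mathbf x}

\title[Simultaneous Pell equations and Lucas sequences]{On simultaneous Pell equations and equal terms of two Lucas sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\e=\pm1$, let $U_n(r,\e)$ be the Lucas sequence with characteristic polynomial $X^2-rX+\e$. We prove that $U_j(r,\e)=U_k(s,\e')$ has only finitely many nontrivial solutions with odd $j,k\ge3$, where $r,s,j,k$ are all unknown. It follows that, for all but finitely many pairs $a\ne b$, the system $x^2-az^2=-1$, $y^2-bz^2=\pm1$ has at most one solution in positive integers, and the system $x^2-az^2=y^2-bz^2=1$ has at most one such solution with $z$ odd.
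\end{abstract}

\maketitle

\section{Introduction}

Call a pair of integers $(r,\e)$ \emph{admissible} if $\e=-1$ and $r\ge1$, or if $\e=1$ and $r\ge3$. Such a pair defines the Lucas sequence $U_n=U_n(r,\e)$ by
\[
U_0=0,\qquad U_1=1,\qquad U_{n+2}=rU_{n+1}-\e U_n .
\]
We are interested in the common terms of two such sequences, that is, in the equation
\begin{equation}\label{main}
U_j(r,\e)=U_k(s,\e'),\qquad (r,\e)\ne(s,\e').
\end{equation}
This equation decides whether the simultaneous Pell equations
\begin{equation}\label{pell}
x^2-az^2=\e,\qquad y^2-bz^2=\e',\qquad (a,\e)\ne(b,\e'),
\end{equation}
with positive integer coefficients $a,b$, can have more than one solution in positive integers.

For $\e=\e'=1$, Masser and Rickert \cite{MR} bounded the number of solutions of \eqref{pell} by $16$, and Bennett \cite{Be} lowered the bound to three. Yuan \cite{Yu1} obtained the bound two when $\max\{a,b\}$ is large, and Bennett, Cipu, Mignotte and Okazaki \cite{BCMO} obtained it for all $a\neq b$. Cipu and Mignotte \cite{CM} reached the same bound for related systems. Two solutions do occur: if $u,l\ge2$ and $2v=U_{2l}(2u,1)$, then $(a,b)=(u^2-1,v^2-1)$ admits both $z=1$ and $z=2v$. The solution is expected to be unique outside families of this kind (see \cite{Be,Yu2}). The gap principles behind the bound two start from three solutions, so they do not address uniqueness.

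As for \eqref{main}, finiteness is known for two fixed sequences with multiplicatively independent roots (Mignotte \cite{Mi}) and for fixed indices (see Dujella and Tichy \cite{DT}). Uniqueness in \eqref{pell} requires letting both parameters and both indices vary. We do this for odd indices.

\begin{theorem}\label{T1}
Equation \eqref{main} has only finitely many solutions in admissible pairs $(r,\e)$, $(s,\e')$ and odd integers $j,k\ge3$.
\end{theorem}

One solution is $U_5(1,-1)=U_3(2,-1)=5$. Some condition on the indices is needed, since $U_2(s,\e')=s$ and $U_{2k}(1,-1)=U_k(3,1)$.

\begin{theorem}\label{T2}
Let $\e,\e'\in\{\pm1\}$. For all but finitely many pairs $(a,b)$ the following hold.
\begin{itemize}
\item[(i)] If $\e=-1$ or $\e'=-1$, then \eqref{pell} has at most one solution in positive integers.
\item[(ii)] If $\e=\e'=1$, then in distinct positive solutions of \eqref{pell} the numbers $z$ have distinct $2$-adic valuations. In particular, at most one of them is odd.
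\end{itemize}
\end{theorem}

The bound one is attained by $(a,b)=(u^2-\e,v^2-\e')$ with $u,v\ge2$. Thus, up to finitely many exceptions, Theorem \ref{T2} settles the uniqueness problem for every system \eqref{pell} that contains a negative Pell equation. For $\e=\e'=1$ it leaves open the case of even indices in \eqref{main}. The last step in the proof of Theorem \ref{T1} compares two hypothetical solutions, so we cannot list the exceptions.

The proof studies a single quantity $\tau$, which is roughly $2(\log r)/k$. We first bound $\tau$ by an absolute constant, using Runge's method and Pad\'e-type approximations. These tools were applied to Goormaghtigh's equation in \cite{NS,BGK}, and our Lemma \ref{frac} is in the spirit of Beukers \cite{Beu}. We then show that the values of $\tau$ cannot accumulate anywhere. The reason is that two solutions with nearly the same $\tau$ produce an algebraic number of bounded height which is close to $1$. This number plays the part of the anchor in Bombieri's equivariant Thue--Siegel method \cite{Bo}.

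\section{Preliminary Results}

Constants implied by $O$, $\ll$, $\asymp$ are absolute unless we say otherwise.

\subsection{The Lucas sequences}
Let $(r,\e)$ be admissible and let $\alpha\ge(1+\sqrt5)/2$ be the larger root of $X^2-rX+\e$. Then
\begin{equation}\label{binet}
U_n=\frac{\alpha^n-(\e/\alpha)^n}{\alpha-\e/\alpha},\qquad
V_n:=\alpha^n+(\e/\alpha)^n\in\Z,\qquad
V_n^2=(r^2-4\e)U_n^2+4\e^n,
\end{equation}
and $\gcd(U_n,U_l)=U_{\gcd(n,l)}$. For $n\ge3$, the number $U_n(r,\e)$ is strictly increasing in $r$, and
\begin{equation}\label{size}
\alpha^{n-1}<U_n<r^{n-1}\quad(\e=1),\qquad r^{n-1}<U_n\le\alpha^{n-1}\quad(\e=-1).
\end{equation}
For $m\ge1$ and $|X|>1$ put
\[
f(X):=X^m(1-\e X^{-2})^{-1/2}=\sum_{i\ge0}\kappa_i\e^iX^{m-2i},\qquad \kappa_i:=4^{-i}\binom{2i}{i}.
\]
By \eqref{binet},
\begin{equation}\label{root}
U_{2m+1}=f(\alpha)^2(1-\e\alpha^{-4m-2}),\qquad \sqrt{U_{2m+1}}=f(\alpha)+O(\alpha^{-3m-2}).
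\end{equation}

\subsection{Rational approximations to $\sqrt{U_{2m+1}}$}

\begin{lemma}\label{trunc}
Let $e\in\{1,2\}$ satisfy $e\equiv m\pmod 2$. There are an integer $p$ and a real number $\mu$ with $|\mu|\asymp m^{-3/2}$ such that
\[
\sqrt{U_{2m+1}}-\frac p{2^m}=\mu\alpha^{-e}+O(\alpha^{-e-2}).
\]
\end{lemma}

\begin{proof}
In the series for $f(\alpha)$, delete the negative powers of $\alpha$ and replace each positive power $\alpha^l$ by $V_l$. The result has the form $p/2^m$ with $p\in\Z$. With $\kappa_i:=0$ for $i<0$, we have
\[
f(\alpha)-\frac p{2^m}=\sum_{\substack{l\ge1\\ l\equiv m\ (2)}}\e^{(m+l)/2}\bigl(\kappa_{(m+l)/2}-\kappa_{(m-l)/2}\bigr)\alpha^{-l}.
\]
The coefficients have absolute value at most $1$, and $\kappa_i-\kappa_{i+1}=\kappa_i/(2i+2)\asymp(i+1)^{-3/2}$. Now use \eqref{root}.
\end{proof}

\begin{lemma}\label{frac}
There is an absolute constant $c_1$ such that, if $m>80$ and $\alpha\ge c_1$, then
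\[
|qf(\alpha)-p|\ge c_1^{-m}\alpha^{-108}
\]
for all integers $p,q$ with $1\le q\le2^m$.
\end{lemma}

\begin{proof}
Let $\mathcal R:=\Z[X,X^{-1}]$, $w:=X+\e/X$ and $\Delta:=w^2-4\e=(X-\e/X)^2$. Write $*$ for the involution $X\mapsto\e/X$ of $\mathcal R$. Its invariants form $\Z[w]$, and its anti-invariants form $(X-\e/X)\Z[w]$. Taking $|X|>1$, we regard $X$, $f$ and $g:=X^{-2m-1}f$ as holomorphic functions of $w$ in $|w|>2$. The point $w=r$ corresponds to $X=\alpha$. Let $\nu$ be a positive integer with $4\nu<m$, to be chosen at the end.

\emph{Construction.} For $Q=\sum_{|i|\le4\nu}a_iX^i$ write $Qf=\sum_l b_lX^l$. If $l\ge-7\nu$, then $2^{4m}b_l$ is a linear form in the $a_i$ with integer coefficients of absolute value at most $2^{4m}$. We impose the $7\nu$ conditions $b_{-l}=\e^lb_l$ $(1\le l\le7\nu)$ on the $8\nu+1$ unknowns. Siegel's lemma gives a nonzero solution with $a_i\in2^{4m}\Z$ and $|a_i|\le e^{O(m)}$. Put
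\[
P:=b_0+\sum_{l\ge1}b_l\bigl(X^l+(\e/X)^l\bigr)\in\Z[w],\qquad
R:=Qf-P=\sum_{l>7\nu}(b_{-l}-\e^lb_l)X^{-l}.
\]
The leading exponent of $Qf$ is at least $m-4\nu>0$, so $P\ne0$.

\emph{Derivatives.} Let $D_i:=\frac{(8\Delta)^i}{i!}\frac{d^i}{dw^i}$, so that $\sum_i (D_i\phi)T^i=\phi(w+8\Delta T)$. The substitution $w\mapsto w+8\Delta T$ multiplies $X-\e/X$ and $X$, respectively, by
\[
S:=(1+16wT+64\Delta T^2)^{1/2},\qquad Y:=1+\frac{8\Delta T+(X-\e/X)(S-1)}{2X}.
\]
Since $(1+4u)^{\pm1/2}\in1+2u\Z[[u]]$, we have $S\in1+8T\Z[w][[T]]$ and $Y\in1+4T\mathcal R[[T]]$. Hence $S^{-1/2}$ and $Y^{\pm1/2}$ lie in $\mathcal R[[T]]$. Also $Y^*=Y^{-1}$. The substitution multiplies $f$ by $Y^{m+1/2}S^{-1/2}$ and $g$ by $Y^{-m-1/2}S^{-1/2}$. Therefore
\[
D_i(Qf)=Q_if,\qquad D_i(Q^*g)=Q_i^*g\qquad\text{with }Q_i\in\mathcal R .
\]
Put $P_i:=D_iP\in\Z[w]$ and $R_i:=D_iR=Q_if-P_i$. For large real $w$, Cauchy's estimate on the disc with centre $w$ and radius $w/2$ gives
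\begin{equation}\label{cauchy}
|Q_i|,\ |Q_i^*|\le e^{O(m+i)}X^{4\nu+i},\qquad |R_i|\le e^{O(m+i)}X^{i-7\nu}.
\end{equation}

\emph{Nonvanishing.} The functions $Qf$, $Q^*g$, $P$ are linearly independent over $\C$. Indeed, $f\notin\C(X)$, and every exponent of $X^{2m+1}Q$ exceeds every exponent of $Q^*$. Their Wronskian is $2fg(8\Delta)^{-3}W$, where
\[
W:=\det(Q_i,Q_i^*,P_i)_{i=0,1,2}=-\det(Q_i,Q_i^*,R_i)_{i=0,1,2}.
\]
We have $W^*=-W$. By \eqref{cauchy} with $w\to\infty$, the quotient $W/(X-\e/X)$ is a nonzero polynomial in $w$ of degree at most $\nu+2$. Let $i_1<i_2<i_3$ be the orders of vanishing at $w=r$ which occur in the span of our three functions. The Wronskian vanishes there to order $i_1+i_2+i_3-3$, so $i_3\le\nu+4$. Thus, at $X=\alpha$, the vectors $(Q_i,Q_i^*,P_i)$ with $0\le i\le\nu+4$ span $\C^3$.

\emph{Conclusion.} Two of these vectors form a nonzero determinant with $(q,q,p)$. This determinant is the value of an anti-invariant element of $\mathcal R$, so it is an integer multiple of $\sqrt{r^2-4\e}$. Subtract $f(\alpha)$ times the first column from the third and use \eqref{cauchy}. We get
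\[
1\le e^{c_2m}\bigl(|qf(\alpha)-p|\,\alpha^{10\nu+8}+\alpha^{8-\nu}\bigr)
\]
with an absolute constant $c_2$. Take $\nu:=10+\lfloor c_2m/\log\alpha\rfloor$. If $m>80$ and $\log\alpha\ge8c_2$, then $4\nu<m$, as required. Moreover $e^{c_2m}\alpha^{8-\nu}\le1/\alpha\le1/2$ and $\alpha^{10\nu+8}\le e^{10c_2m}\alpha^{108}$. The lemma follows.
\end{proof}

\subsection{Heights and a zero estimate}
We write $h$ for the absolute logarithmic height. Besides $h(\gamma\gamma'^{\pm1})\le h(\gamma)+h(\gamma')$, we use two standard facts \cite[Chapter 3]{Wa}. If $b_0,\dots,b_L$ are integers, not all zero, then $h(\sum b_l\gamma^l)\le Lh(\gamma)+\log\sum|b_l|$. If $\gamma\ne0$ has degree at most $d$, then $|\gamma|\ge e^{-dh(\gamma)}$.

The next statement is Philippon's zero estimate \cite[Th\'eor\`eme 2.1]{Ph}, without multiplicities, for the group $\C^v\times\C^*$ embedded in $(\mathbb P^1)^{v+1}$.

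\begin{theorem}\label{zero}
Let $K_1,\dots,K_v,L$ be positive integers, and let $\Sigma$ be a finite subset of $\C^v\times\C^*$ containing the identity. Suppose that a nonzero polynomial of partial degrees at most $K_1,\dots,K_v,L$ vanishes at every sum (for the group law) of $v+1$ elements of $\Sigma$. Then there is a proper subgroup $W\times T$, with $W$ a linear subspace of $\C^v$ and $T=\{1\}$ or $\C^*$, such that
\[
\#\bigl(\Sigma\bmod W\times T\bigr)\prod_{i\in J}K_i\le c(v)\,LK_1\cdots K_v
\]
whenever $W$ projects isomorphically onto the coordinates indexed by $J$. Here $c(v)$ depends only on $v$.
\end{theorem}

\subsection{Linear forms in logarithms at several scales}\label{scales}
Let $\gamma_1,\dots,\gamma_g$ be positive real numbers in a number field of degree at most $d$, and let $A_1,\dots,A_g$ be positive weights. For $\x\in\R^g$ put
\[
\chi(\x):=\gamma_1^{x_1}\cdots\gamma_g^{x_g},\qquad \|\x\|:=\max_i A_i|x_i| .
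\]
For a rational subspace $V\subseteq\R^g$ of dimension $v$, let
\[
\rho(V):=\lim_{G\to\infty}G^{-v}\,\#\{\x\in V\cap\Z^g:\|\x\|\le G\}.
\]
Let the rows of a matrix $B$ form a basis of $V\cap\Z^g$, and let $B_J$ consist of the columns indexed by $J$. The Cauchy--Binet formula gives, with constants depending on $g$,
\begin{equation}\label{vol}
\rho(V)^{-1}\asymp\max_{\#J=v}|\det B_J|\prod_{i\in J}A_i .
\end{equation}
Call $J$ a \emph{coordinate set} for $V$ if $\det B_J\ne0$. Then $\rho(V)^{-1}\gg\prod_{i\in J}A_i$.

Now let $E\subseteq\R^g$ be a rational subspace of dimension $\ell\ge1$. Let $y_1,\dots,y_\ell$ be linear forms with integer coefficients which are coordinates on $E$, and let $1\le\lambda_1\le\dots\le\lambda_\ell$. For a subspace $V$ of $E$ or of $E\otimes\C$, let $I(V)$ be the set of $i$ such that some vector of $V$ has $y_1=\dots=y_{i-1}=0$ and $y_i\ne0$. The forms $y_i$ with $i\in I(V)$ are coordinates on $V$, and on $V$ each $y_t$ is a combination of those with $i\le t$. Clearly $I(W)\subseteq I(V)$ if $W\subseteq V$. For rational $V\subseteq E$ put
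\[
\delta(V):=\rho(V)\prod_{i\in I(V)}\lambda_i,\qquad\text{so that }\delta(0)=1 .
\]

\begin{proposition}\label{P}
Let $c,\vartheta\ge1$ and $\omega_1,\dots,\omega_\ell\in\R$. Suppose that $h(\gamma_i)\le cA_i$ for $1\le i\le g$, and that for $\x\in E$ and $1\le i\le\ell$ we have
\begin{equation}\label{hyp}
\log\chi(\x)=\sum_{t=1}^\ell\omega_ty_t(\x),\qquad
|\omega_iy_i(\x)|\le ce^{-\lambda_i}\|\x\|,\qquad
|y_i(\x)|\le ce^{\vartheta}\|\x\| .
\end{equation}
There is $C=C(g,d,c)\ge1$ such that, if $\delta(E)>C\vartheta^{2\ell(\ell+1)}$, then $\chi=1$ on some rational subspace $V\subseteq E$ with $\delta(V)\ge\delta(E)^{1/\ell}$.
\end{proposition}

The proof follows Schneider's method (see \cite{Wa}). That numbers close to $1$ improve such estimates was observed by Shorey \cite{Sh}. The choice of an extremal subspace at the outset is modelled on \cite{PW}.

\begin{proof}
In this proof implied constants may depend on $g,d,c$. Put $Z:=\delta(E)^{1/\ell}>1$. Let $V\subseteq E$ be a nonzero rational subspace of least dimension $v$ with $\delta(V)\ge Z^v$. Then
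\begin{equation}\label{slope}
\delta(V)/\delta(W)\ge Z^{v-\dim W}\qquad\text{for all rational }W\subsetneq V .
\end{equation}
We assume that $\chi$ is not identically $1$ on $V$, and we show that $Z\ll\vartheta^{2\ell+2}$. This suffices.

Let $I:=I(V)$. Let $M$ tend to infinity, all other data being fixed, and put
\[
\sigma:=\frac1{20d\ell},\quad L:=\lfloor(3\vartheta/\sigma)^{\ell+1}\rfloor+1,\quad
G:=\frac{\sigma M}{cg(\ell+1)L},\quad K_i:=\Bigl\lfloor\frac{\sigma M}{\vartheta\lambda_i}\Bigr\rfloor .
\]
On the set $\mathcal S:=\{\x\in V\cap\Z^g:\|\x\|\le(\ell+1)G\}$ we have
\[
Lh(\chi(\x))\le\sigma M,\qquad L|\omega_iy_i|\le e^{-\lambda_i}\sigma M,\qquad |y_i|\le e^{\vartheta}\sigma M .
\]
Consider the functions
\begin{equation}\label{basis}
\chi^l\prod_{i\in I}\binom{y_i}{k_i},\qquad 0\le l\le L,\quad 0\le k_i\le K_i .
\end{equation}
Their number $\mathcal N$ grows polynomially with $M$. On $\mathcal S$ we have $\chi^l\le e^{\ell\sigma M}$, and each binomial coefficient is an integer of absolute value at most
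\[
\bigl(e(1+|y_i|/K_i)\bigr)^{K_i}\le e^{4\vartheta\lambda_iK_i}\le e^{4\sigma M}.
\]

Give $y_i$ the weight $\lambda_i$. In the Taylor series of $\chi^l=\exp(l\sum\omega_iy_i)$, the terms of weight larger than $M$ contribute at most
\[
e^{-M}\exp\Bigl(\sum_i e^{\lambda_i}L|\omega_iy_i|\Bigr)\le e^{-M+\ell\sigma M}.
\]
Hence, on $\mathcal S$, each function \eqref{basis} is bounded by $e^{M/4}$ and lies within $e^{-3M/4}$ of a real polynomial in $y_1,\dots,y_\ell$ of weighted degree at most $2M$. Rewriting such a polynomial on $V$ in terms of the $y_i$ with $i\in I$ does not increase its weighted degree. So these polynomials define a space $\mathcal P$ of functions on $\mathcal S$ with $\dim\mathcal P\le\prod_{i\in I}(3M/\lambda_i)$. Our choice of $L$ gives $\sigma\mathcal N>3\dim\mathcal P$.

There are more than $e^{\sigma M\mathcal N}$ combinations of the functions \eqref{basis} with integer coefficients in $[0,e^{\sigma M}]$. The corresponding elements of $\mathcal P$ lie in the ball of radius $e^M/3$ for the supremum norm. This ball is covered by at most $e^{2M\dim\mathcal P}$ balls of radius $e^{-M}$. Subtracting two combinations, we obtain a combination $F$ with integer coefficients, not all zero and of absolute value at most $e^{\sigma M}$, such that
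\[
|F(\x)|\le2e^{-M}+\mathcal Ne^{(\sigma-3/4)M}<e^{-M/2}\qquad(\x\in\mathcal S).
\]
If $F(\x)\ne0$, then $h(F(\x))\le\log\mathcal N+(4\ell+2)\sigma M\le7\ell\sigma M$, and so $|F(\x)|\ge e^{-7M/20}$. Therefore $F$ vanishes on $\mathcal S$.

Identify $V\otimes\C$ with $\C^v$ through $(y_i)_{i\in I}$, and apply Theorem \ref{zero} to
\[
\Sigma:=\{(\x,\chi(\x)):\x\in V\cap\Z^g,\ \|\x\|\le G\}.
\]
If $W=\C^v$, then $T=\{1\}$, and $\chi$ takes $O(L)$ values on $\Sigma$. This fails for large $M$, because $\chi$ is positive and nontrivial on $V\cap\Z^g$. Thus the real span $W_0$ of $W\cap\Z^g$ has dimension $v_0<v$. A class modulo $W\times T$ contains $O(\rho(W_0)G^{v_0})$ points of $\Sigma$ as soon as $G$ is large in terms of $W_0$.

Since $W_0$ may depend on $M$, we need this bound in a uniform form. Replace $W_0$ by the span of the vectors of $W\cap\Z^g$ of norm at most $2G$, and keep the notation $W_0$, $v_0$. Two points of $\Sigma$ in the same class differ by such a vector. All successive minima of $W_0\cap\Z^g$ are now at most $2G$, so this lattice has a fundamental domain of diameter $O(G)$. Comparing volumes, we see that each class contains $O(\rho(W_0)G^{v_0})$ points of $\Sigma$, with a constant depending only on $g$.

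Take $J=I(W)\supseteq I(W_0)$ in Theorem \ref{zero}. Since $\#\Sigma\gg\rho(V)G^v$, we get
\[
\frac{\rho(V)}{\rho(W_0)}\,G^{v-v_0}\ll L\prod_{i\in I\setminus I(W_0)}\frac{\sigma M}{\lambda_i}.
\]
Hence $\delta(V)/\delta(W_0)\ll L(\sigma M/G)^{v-v_0}\ll L^{v-v_0+1}$. By \eqref{slope}, $Z\ll L^2\ll\vartheta^{2\ell+2}$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Consider a solution of \eqref{main} with odd $j,k\ge3$ and common value $N$. Let $\alpha$ and $\beta$ be the larger roots attached to $(r,\e)$ and $(s,\e')$.

\subsection{The case $j=k$}
By monotonicity $\e\ne\e'$, say $\e=1$ and $\e'=-1$. Then \eqref{size} gives $s\le r-1$ and $\alpha<\beta$. But $\alpha>r-1/2\ge5/2$, whereas $\beta<\max\{2,s+1/2\}$. So this case does not occur.

By symmetry we may now write $j=2m+1$ and $k=2n+1$ with $m>n\ge1$.

\subsection{A small linear form in four logarithms}
Put
\[
\tau:=\frac{\log\alpha}{n},\qquad \eta:=1-\e\alpha^{-2},\qquad \eta':=1-\e'\beta^{-2},
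\]
\begin{equation}\label{Lambda}
\Lambda:=2m\log\alpha-2n\log\beta-\log\eta+\log\eta' .
\end{equation}

\begin{lemma}\label{small}
We have $0<|\Lambda|\ll e^{-4mn\tau}$ and $\log\beta=m\tau+O(1)$.
\end{lemma}

\begin{proof}
By \eqref{root}, $\alpha^{2m}\asymp N\asymp\beta^{2n}$ and
$\Lambda=\log(1-\e'\beta^{-2k})-\log(1-\e\alpha^{-2j})$. This gives both estimates. If $\Lambda=0$, then $\e=\e'$ and $\alpha^j=\beta^k$. Then \eqref{binet} and \eqref{main} give $\alpha-\e/\alpha=\beta-\e/\beta$, so $r=s$, which is excluded.
\end{proof}

In the next two subsections we prove that
\begin{equation}\label{tau}
\tau\ll1 .
\end{equation}

\subsection{The case $m>216n$}
If $\alpha<c_1$, then \eqref{tau} is clear, so let $\alpha\ge c_1$. Lemma \ref{trunc}, applied to $U_{2n+1}(s,\e')$, gives an integer $p'$ with $|\sqrt N-p'/2^n|\ll1/\beta$. Since $\beta\ll\alpha^m$, it follows from \eqref{root} and Lemma \ref{frac} that
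\[
c_1^{-m}\alpha^{-108}\le|2^nf(\alpha)-p'|\ll2^n/\beta .
\]
Thus $m\tau\le108n\tau+O(m)\le m\tau/2+O(m)$, which proves \eqref{tau}.

\subsection{The case $m\le216n$}
Suppose that $\tau$ exceeds a sufficiently large absolute constant. We have $\beta\gg\alpha\ge e^{m\tau/216}$. In particular, $\alpha^{-2}$ and $\beta^{-2}$ are $O(m^{-2}\tau^{-2})$. Apply Lemma \ref{trunc} to both sides of \eqref{main}. We obtain integers $p,p'$ and exponents $e,e'\in\{1,2\}$ with
\[
\Bigl|\sqrt N-\frac p{2^m}\Bigr|\asymp m^{-3/2}\alpha^{-e},\qquad
\Bigl|\sqrt N-\frac{p'}{2^n}\Bigr|\asymp n^{-3/2}\beta^{-e'} .
\]
The two fractions differ by less than $2^{-m}$, so they are equal. Hence $\alpha^e\asymp\beta^{e'}$, that is, $(me'-ne)\tau=O(1)$. As $\tau$ is large, this forces $me'=ne$. Since $m>n$, we conclude that $m=2n$ and $\beta\asymp\alpha^2$.

Now \eqref{Lambda} and Lemma \ref{small} give $2n\log(\beta/\alpha^2)=\e\alpha^{-2}+O(\alpha^{-4})$. Therefore $\beta=\alpha^2+\e/(2n)+O(\alpha^{-2})$. Since $s=\beta+\e'/\beta$ and $r^2-2\e=\alpha^2+\alpha^{-2}$, we find
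\[
s-(r^2-2\e)=\frac{\e}{2n}+O(n^{-2}\tau^{-2}).
\]
The left side is an integer and the right side is not. This completes the proof of \eqref{tau}.

\subsection{The case of bounded $n$}
By \eqref{tau}, a given $n$ allows only finitely many $r$. Fix $n,r,\e,\e'$. By \eqref{binet}, the polynomial
\[
\Phi(X):=(r^2-4\e)U_k(X,\e')^2+4\e,
\]
which has degree $4n$, takes a square value at $X=s$. A root of $\Phi$ of multiplicity $t\ge2$ is a root of the derivative $U_k'$ of multiplicity $t-1$. The polynomial $U_k(X,\e')$ is even, with constant term $\pm1$. So $0$ is a root of $U_k'$, while $\Phi(0)=r^2\ne0$. Hence $\sum(t-1)\le2n-2$, and the multiple roots of $\Phi$ have total multiplicity at most $4n-4$. Thus $\Phi$ has at least four simple roots.

By Baker's theorem \cite{Ba}, an integer polynomial with at least three simple roots takes square values at only finitely many integers. So there are finitely many $s$, and each determines at most one $j$.

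Suppose from now on that Theorem \ref{T1} is false. Then there is a sequence of solutions along which $n\to\infty$. By \eqref{tau}, we may assume that $\tau$ tends to a limit $\tau_*\ge0$ along it.

\subsection{The data for Proposition \ref{P}}\label{data}
To one solution we attach $E=\R^4$ and
\begin{align*}
(\gamma_1,\dots,\gamma_4)&:=(\alpha,\ \beta,\ \eta,\ \eta'),\\
(A_1,\dots,A_4)&:=(n\tau,\ m\tau,\ n\tau,\ m\tau),\\
(y_1,\dots,y_4)&:=(nx_1+mx_2,\ 2nx_3-x_2,\ 2nx_4+x_2,\ x_2),\\
(\omega_1,\dots,\omega_4)&:=\Bigl(\tau,\ \frac{\log\eta}{2n},\ \frac{\log\eta'}{2n},\ -\frac{\Lambda}{2n}\Bigr),\\
(\lambda_1,\dots,\lambda_4)&:=(1,\ 1+n\tau,\ 1+m\tau,\ 1+mn\tau).
\end{align*}
Note that $n\tau=\log\alpha\gg1$. The $\gamma_i$ lie in a field of degree at most $4$, and $h(\gamma_i)\ll A_i$. Eliminating $\log\beta$ by means of \eqref{Lambda} gives $\log\chi=\sum\omega_iy_i$. Moreover,
\begin{equation}\label{ybound}
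|y_i(\x)|\le3\|\x\|/\tau\qquad(1\le i\le4).
\end{equation}
We also have $|\log\eta|\ll e^{-2n\tau}$, $|\log\eta'|\ll e^{-2m\tau}$ and $|\Lambda|\ll e^{-4mn\tau}$. So \eqref{hyp} holds with an absolute constant $c$ and any $\vartheta\ge\max\{1,\log(1/\tau)\}$. Finally,
\begin{equation}\label{ratio}
\frac{\lambda_2\lambda_3\lambda_4}{A_1A_2A_3A_4}\ge\frac1\tau .
\end{equation}
The $\gamma_i$ need not be multiplicatively independent. The following lemma is a sufficient substitute.

\begin{lemma}\label{kernel}
If $\chi=1$ on a rational subspace $V\subseteq\R^4$, then $V$ has a coordinate set $J$ with $\prod_{i\in I(V)}\lambda_i\ll\prod_{i\in J}A_i$. In particular, $\delta(V)\ll1$.
\end{lemma}

\begin{proof}
The line $y_1=y_2=y_3=0$ is spanned by $(2m,-2n,-1,1)$, where $\log\chi$ takes the value $\Lambda\ne0$. Hence $4\notin I(V)$. The numbers $\lambda_1,\lambda_2$ are $O(n\tau)$, and every weight is at least $n\tau$. So any $J$ works if $3\notin I(V)$. If $3\in I(V)$, then $x_2$ or $x_4$ is not identically zero on $V$. We choose $J$ to contain the index of that coordinate, whose weight is $m\tau\gg\lambda_3$.
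\end{proof}

\subsection{The case $\tau_*=0$}
Take $\vartheta=\log(1/\tau)$. By \eqref{vol} and \eqref{ratio}, $\delta(E)\gg1/\tau$, and this exceeds $C\vartheta^{40}$ when $\tau$ is small. Proposition \ref{P} gives a subspace $V$ on which $\chi=1$ and for which $\delta(V)\gg\tau^{-1/4}$. As $\tau\to0$, this contradicts Lemma \ref{kernel}.

\subsection{The case $\tau_*>0$}
Put $\vartheta:=\max\{1,\log(2/\tau_*)\}$, and let $\lambda\ge1$ be large in terms of $\vartheta$. After discarding finitely many members of our sequence, we may assume that $|\tau-\tau_*|\le\tau_*e^{-\lambda}/2$ for all of them. Choose one solution with $n\tau\ge\lambda$. Then choose a second one, whose data we mark with a tilde, such that
\begin{equation}\label{sep}
\tilde n\tilde\tau\ge(1+mn\tau)^4\ge\lambda\lambda_2\lambda_3\lambda_4 .
\end{equation}
We use the eight numbers $\gamma_i,\tilde\gamma_i$ with the weights $A_i,\tilde A_i$. They lie in a field of degree at most $16$. Let
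\[
E:=\{(\x,\tilde\x)\in\R^4\times\R^4:\ y_1(\x)+\tilde y_1(\tilde\x)=0\}.
\]
As coordinates on $E$ we take $y_1,y_2,y_3,y_4,\tilde y_2,\tilde y_3,\tilde y_4$, with the parameters
\[
\lambda\le\lambda_2\le\lambda_3\le\lambda_4\le\tilde\lambda_2\le\tilde\lambda_3\le\tilde\lambda_4 .
\]
On $E$, the coefficient of $y_1$ in $\log\chi$ is $\tau-\tilde\tau$, and the other six coefficients are those of Subsection \ref{data}. By \eqref{ybound}, $|(\tau-\tilde\tau)y_1|\le6e^{-\lambda}\|\x\|$. So \eqref{hyp} again holds with an absolute constant $c$.

The hyperplane $E$ has the normal vector $(n,m,0,0,\tilde n,\tilde m,0,0)$. Up to sign, the minors in \eqref{vol} are the entries of this vector divided by their greatest common divisor. Hence
\[
\rho(E)^{-1}\ll\max\{1/\tau,1/\tilde\tau\}\prod_{i=1}^4A_i\tilde A_i .
\]
Together with \eqref{ratio} and \eqref{tau}, this yields
\[
\delta(E)\gg\frac{\lambda}{\max\{\tau,\tilde\tau\}}\gg\lambda .
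\]
By Proposition \ref{P}, there is a rational subspace $V\subseteq E$ on which $\chi=1$ and for which $\delta(V)\gg\lambda^{1/7}$. We reach a contradiction by showing that $\delta(V)\ll1$.

Let $V'$ and $\tilde V$ be the intersections of $V$ with the first and the second factor $\R^4$. Lemma \ref{kernel} applies to both. Since they lie in $E$, the form $y_1$ vanishes on $V'$ and the form $\tilde y_1$ vanishes on $\tilde V$. The parameters with a tilde which occur in $\delta(V)$ are exactly the $\tilde\lambda_i$ with $i\in I(\tilde V)$. Let $\pi$ be the projection onto the second factor, so that $\pi(V)\supseteq\tilde V$.

If $\pi(V)=\tilde V$, then $V=V'\oplus\tilde V$, and $\delta(V)=\delta(V')\delta(\tilde V)\ll1$.

Otherwise, take the coordinate set for $\tilde V$ given by Lemma \ref{kernel}. Extend it first to a coordinate set for $\pi(V)$, and then to one for $V$. The first extension adds at least one index of weight at least $\tilde n\tilde\tau$, and all weights are $\gg1$. By \eqref{vol},
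\[
\rho(V)^{-1}\gg\tilde n\tilde\tau\prod_{i\in I(\tilde V)}\tilde\lambda_i .
\]
Hence $\delta(V)\ll\lambda\lambda_2\lambda_3\lambda_4/(\tilde n\tilde\tau)\le1$ by \eqref{sep}. Theorem \ref{T1} is proved. \qed

\section{Proof of Theorem \ref{T2}}

If one of the signs in \eqref{pell} is $-1$, then $z$ is odd, because $4$ does not divide a number of the form $u^2+1$. So for both parts it suffices to show that only finitely many $(a,b)$ admit two positive solutions whose last coordinates $z>z'$ have the same $2$-adic valuation. The reduction to \eqref{main} is standard (compare \cite{Yu1}).

The number $a$ is not a square. Let $\xi=u+v\sqrt a$ be the least unit greater than $1$ of $\Z[\sqrt a]$, and let $\e_0$ be its norm. The two solutions of the first equation correspond to powers $\xi^i$ and $\xi^{i'}$, so
\[
z=vU_i(2u,\e_0),\qquad z'=vU_{i'}(2u,\e_0),\qquad \e_0^{\,i}=\e_0^{\,i'}=\e .
\]
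Put $z_0:=\gcd(z,z')$ and $i_0:=\gcd(i,i')$. Then $z_0=vU_{i_0}(2u,\e_0)$ and $\e_0^{\,i_0}=\e$. Thus $\xi^{i_0}=x_0+z_0\sqrt a$ with $x_0^2-az_0^2=\e$, and $z=z_0U_j(2x_0,\e)$ with $j=i/i_0$. In the same way, $y_0^2-bz_0^2=\e'$ and $z=z_0U_k(2y_0,\e')$ for some positive integers $y_0,k$. Hence
\[
U_j(2x_0,\e)=U_k(2y_0,\e')=z/z_0 .
\]
The number $z/z_0$ is odd and larger than $1$. Since $U_l(r,\pm1)\equiv l\pmod2$ for even $r$, the indices $j,k$ are odd and at least $3$. The pairs $(2x_0,\e)$ and $(2y_0,\e')$ are admissible, and they are distinct because $(a,\e)\ne(b,\e')$. By Theorem \ref{T1}, $x_0$ and $y_0$ are bounded. So are $a\le x_0^2+1$ and $b\le y_0^2+1$. \qed

\end{document}
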